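\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Negative power integral equations and the Nirenberg problem on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \ We study the Nirenberg problem of order $\alpha>n$ on $\Sn$, which is a conformally invariant integral equation with a negative power. It includes the problem of prescribing the $Q$-curvature of the Paneitz operator on $\mathbb{S}^3$. For all $n\ge1$ and all real $\alpha>n$ we prove compactness of solutions and an index counting formula of Bahri--Coron type. No symmetry, pinching or flatness of the prescribed positive function is required. For nondegenerate axially symmetric functions and $n\ge2$ we obtain a necessary and sufficient condition for solvability.

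\smallskip
\noindent\textbf{Keywords}\ \ Nirenberg problem, $Q$-curvature, reversed Hardy-Littlewood-Sobolev inequality, integral equations, degree theory

\noindent\textbf{Mathematics Subject Classification (2020).} 45G10, 53C18, 35B45

\section{Introduction}

In \cite{DGZ}, Dou, Guo and Zhu studied integral equations on bounded domains of $\R^n$ with the kernel $|x-y|^{\alpha-n}$, $\alpha>n$, which come from the reversed Hardy-Littlewood-Sobolev inequality \cite{DZ}. Their treatment of the critical exponent rests on one observation. Since the kernel grows and the power is negative, a suitably rescaled solution $h$ is trapped by the kernel:
\begin{equation}\label{trap}
C_1(1+|x|^{\alpha-n})\le h(x)\le C_2(1+|x|^{\alpha-n}).
\end{equation}
Here we apply this idea to the Nirenberg problem of order $\alpha>n$.

Let $d\sigma$ be the uniform probability measure on $\Sn$. For $\alpha>n$ put
\[
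s=\frac{\alpha-n}2,\qquad p=\frac{\alpha+n}{\alpha-n}=1+\frac ns,\qquad
If(\xi)=c_\alpha\int_{\Sn}|\xi-\eta|^{\alpha-n}f(\eta)\,d\sigma(\eta),
\]
where $c_\alpha$ is chosen so that $I1=1$. The problem asks for which functions $K$ there is a positive continuous solution to
\begin{equation}\label{eq}
u=T_Ku:=I(Ku^{-p})\quad\text{on }\Sn.
\end{equation}
If $s$ is not an integer, then $I$ is a multiple of the inverse of the conformally covariant operator of order $\alpha$. In that case \eqref{eq} says that the $Q$-curvature of order $\alpha$ of $u^{4/(n-\alpha)}g_{\Sn}$ is $K$ times that of the round metric. For $n=3$ and $\alpha=4$ it is the Paneitz equation
\begin{equation}\label{paneitz}
\Delta^2u+\frac12\Delta u-\frac{15}{16}u=-\frac{15}{16}Ku^{-7}\quad\text{on }\mathbb{S}^3.
\end{equation}

For $\alpha\le n$ the problem has a long history. When $\alpha=2$, Kazdan and Warner \cite{KW} found an obstruction, and index counting criteria were proved by Chang and Yang \cite{CY1} on $\mathbb{S}^2$ and by Bahri and Coron \cite{BC} on $\mathbb{S}^3$. The corresponding compactness and degree theory is due to Chang, Gursky and Yang \cite{CGY}. In higher dimensions several bubbles may interact, and the count itself changes on $\mathbb{S}^4$ \cite{L2}. The criterion survives if $K$ is close to a constant \cite{CY2}, or is sufficiently flat at its critical points \cite{L1}. For higher orders see Jin, Li and Xiong \cite{JLX} when $\alpha<n$, and Wei and Xu \cite{WX} when $\alpha=n$.

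For $\alpha>n$ the related sharp inequalities are well studied \cite{HY,DZ,FKT}, and constant $K$ is covered by a theorem of Y.Y. Li \cite{L3}.

\smallskip
\noindent\textbf{Theorem A.} {\it Let $\alpha>n\ge1$. If $h$ is a positive continuous function with
\[
h(x)=\int_{\R^n}|x-y|^{\alpha-n}h(y)^{-p}\,dy,\qquad x\in\R^n,
\]
then $h(x)=c_1(c_2+|x-x_0|^2)^{s}$ for some $c_1,c_2>0$ and $x_0\in\R^n$.}
\smallskip

For nonconstant $K$ much less is known. Zhu \cite{Z} formulated \eqref{eq} as a curvature equation and solved it for antipodally symmetric positive $K$. The case $n=1$, $\alpha=2$ is an ordinary differential equation, for which Ai, Chou and Wei \cite{ACW} obtained a priori bounds and a degree criterion. We know of no earlier compactness theorem or degree formula for nonsymmetric $K$ when $\alpha>n\ge2$, even for \eqref{paneitz}.

Write $\cD K=\Delta K$ if $n\ge2$, and $\cD K=-(-\Delta)^{1/2}K$ if $n=1$. Let $i(a)$ denote the Morse index of $K$ at a critical point $a$, and let
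\[
\mathcal{O}_N=\{u\in C(\Sn):\ 1/N<u<N\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha>n\ge1$, and let $K\in C^2(\Sn)$ be positive.

\noindent(1) (Nondegenerate case.) Suppose that $K$ is a Morse function and $\cD K\ne0$ at its critical points. Then for large $N$ all solutions to \eqref{eq} lie in $\mathcal{O}_N$, and
\begin{equation}\label{degree}
\deg(\Id-T_K,\mathcal{O}_N,0)=1-\sum_{\nabla K(a)=0,\ \cD K(a)<0}(-1)^{n-i(a)}.
\end{equation}
In particular, \eqref{eq} has a solution if this number is not zero. For $n\ge2$ the same holds if $K$ is only nonnegative.

\noindent(2) (Sharpness.) Suppose that $n\ge2$ and $K$ is a Morse function. Then one set $\mathcal{O}_N$ contains all solutions for all functions in some $C^2$ neighborhood of $K$ if and only if $\Delta K\ne0$ at every critical point of $K$.

\noindent(3) (Axially symmetric case.) Suppose that $n\ge2$, that $K=K(\theta)$ depends only on the polar angle $\theta\in[0,\pi]$, and that $K''\neq0$ wherever $K'=0$. Then \eqref{eq} has a solution if and only if $K$ is not monotone in $\theta$.
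\end{theorem}

Thus the count that holds for scalar curvature in dimensions two and three holds in every dimension once $\alpha>n$. Results like part (3) for $\alpha=2$ can be found in Xu and Yang \cite{XY} and in Chen and Li \cite{CL}.

We deduce Theorem \ref{main} from a result that needs no regularity of $K$. Let $B$ be the open unit ball of $\R^{n+1}$. For $z\in B$, $\xi\in\Sn$ and $y\in\overline B$ set
\[
P(z,\xi)=\frac{1-|z|^2}{|z-\xi|^2},\qquad
\varphi_z(y)=\frac{(1-|z|^2)y+(1+2z\cdot y+|y|^2)z}{1+2z\cdot y+|z|^2|y|^2},
\]
and $U_z=P(z,\cdot)^{-s}$. The map $\varphi_z$ is a M\"obius transformation of $\overline B$ with $\varphi_z(0)=z$ and $d\varphi_z(0)=(1-|z|^2)\Id$. Define
\[
\Phi(z)=\int K\circ\varphi_z\,d\sigma,\quad
G(z)=\int \xi\,K\circ\varphi_z\,d\sigma,\quad
\omega(z)=\int|K\circ\varphi_z-\Phi(z)|\,d\sigma .
\]
Here $\Phi$ is the hyperbolic harmonic extension of $K$. The map $G$, introduced by Chang and Yang \cite{CY2}, is a positive multiple of $\nabla\Phi$.

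\begin{theorem}\label{general}
Let $\alpha>n\ge1$. There is $\Lambda=\Lambda(n,\alpha)$ such that the following holds for every nonnegative $K\in L^1(\Sn)\setminus\{0\}$.

\noindent(1) Each solution $u$ to \eqref{eq} has a center $z\in B$, defined in Section 3, at which
\begin{equation}\label{est}
\frac1\Lambda\le\frac{u}{\Phi(z)^{\frac1{p+1}}U_z}\le\Lambda,\qquad
\Big|\frac{u}{\Phi(z)^{\frac1{p+1}}U_z}-1\Big|\le\Lambda\frac{\omega(z)}{\Phi(z)}\quad\text{on }\Sn,
\end{equation}
and
\begin{equation}\label{loc}
\Phi(z)|G(z)|\le\Lambda\,\omega(z)^2.
\end{equation}

\noindent(2) Let $K$ be invariant under a possibly trivial subgroup $\Gamma\subset O(n+1)$, and let $V\subset\R^{n+1}$ be the space of vectors fixed by $\Gamma$. Let $D$ be open in $V$ with $\overline D\subset B$. If $\Phi|G|>\Lambda\omega^2$ on the boundary $\partial D$ of $D$ in $V$, then the $\Gamma$-invariant solutions with center in $D$ have total Leray--Schauder degree $\deg(-\nabla\Phi|_V,D,0)$ in the space of $\Gamma$-invariant continuous functions.
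\end{theorem}

If $V=D=\{0\}$, the boundary is empty and the degree is understood to be $1$. This extends the existence result of \cite{Z} to all groups without a common fixed point on $\Sn$, and to integrable $K\ge0$.

The first estimate in \eqref{est} is \eqref{trap} written on the sphere. What we add is that, in the right conformal frame, its constants depend on neither $K$ nor the energy of $u$. Every solution is therefore comparable to a single bubble, and this takes the place of the smallness assumption in \cite{CY2}. The plan of normalizing solutions conformally and comparing the degree with that of $G$ comes from \cite{CY2,CGY}. Our center is a variant of the barycenters of Hersch \cite{H} and of Douady and Earle \cite{DE}. The condition $K\ge0$ is essential to the argument, and we do not treat sign-changing $K$.

Section 2 contains the nonexistence half of part (3) of Theorem \ref{main}. Theorem \ref{general} is proved in Section 3. In Section 4 we study $G$ and $\omega$ near $\partial B$ and finish the proof of Theorem \ref{main}.

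Notation: integrals with no domain are over $\Sn$ with respect to $d\sigma$, and $L^1_+$ is the set of nonnegative elements of $L^1(\Sn)\setminus\{0\}$. We write $B_r=\{|z|<r\}$. For a M\"obius transformation $\varphi$ of $\overline B$, with conformal factor $|\varphi'|$ on $\Sn$, we put
\[
u_\varphi=|\varphi'|^{-s}\,u\circ\varphi,\qquad f^\varphi=|\varphi'|^{n+s}\,f\circ\varphi .
\]

\section{Nonexistence for monotone curvatures}

We begin with the conformal invariance of \eqref{eq}. The standard identities
\begin{equation}\label{mobius}
|\varphi(\xi)-\varphi(\eta)|^2=|\varphi'(\xi)||\varphi'(\eta)||\xi-\eta|^2,\qquad
P(\varphi(y),\varphi(\eta))|\varphi'(\eta)|=P(y,\eta),
\end{equation}
together with $sp=n+s$, give
\begin{equation}\label{cov}
(If)_\varphi=I(f^\varphi),\qquad (Ku^{-p})^\varphi=(K\circ\varphi)\,u_\varphi^{-p},\qquad
u_{\varphi_z}=\frac u{U_z}\circ\varphi_z .
\end{equation}
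So $u$ solves \eqref{eq} for $K$ if and only if $u_\varphi$ solves it for $K\circ\varphi$. In particular every $U_z$ solves $v=I(v^{-p})$.

This equation has no other positive continuous solution. Indeed, in stereographic coordinates a multiple of $(1+|x|^2)^sv$ satisfies the equation of Theorem A. Hence $v^{1/s}$ is the restriction of an affine function that is positive on $\Sn$. This means that $v=cU_z$ for some $z\in B$, and the equation forces $c=1$.

From \eqref{mobius} we also have $\Phi(z)=\int P(z,\cdot)^nK$ and $\Phi(\varphi_z(y))=\int P(y,\cdot)^nK\circ\varphi_z$. Since $\nabla_yP(0,\eta)=2\eta$, it follows that
\begin{equation}\label{grad}
(1-|z|^2)\nabla\Phi(z)=2nG(z).
\end{equation}

Next is the identity of Kazdan--Warner type for \eqref{eq}. Such identities for integral equations are known, see \cite{Xu,JLX}, and we include a short proof.

\begin{lemma}\label{kw}
Let $K\in C^1(\Sn)$ and let $u$ solve \eqref{eq}. For every conformal vector field $X$ on $\Sn$,
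\begin{equation}\label{KW}
\int (XK)\,u^{-n/s}=0.
\end{equation}
\end{lemma}

\begin{proof}
The gradient of the kernel is $O(|\xi-\eta|^{2s-1})$, which is integrable. Hence $u$ and $f=Ku^{-p}$ are $C^1$. Let $\psi_\tau$ be the flow of $X$, and let $\dot u$ and $\dot f$ be the derivatives of $u_{\psi_\tau}$ and $f^{\psi_\tau}$ at $\tau=0$. The integral $\int u_{\psi_\tau}f^{\psi_\tau}$ does not depend on $\tau$, so $\int\dot uf+\int u\dot f=0$. By \eqref{cov} we have $\dot u=I\dot f$, so $\int\dot uf=\int u\dot f$. Therefore
\[
0=\int\dot uf=\int Ku^{-p}\Big(Xu-\frac sn\,u\operatorname{div}X\Big)=-\frac sn\int K\operatorname{div}(u^{-n/s}X).
\]
An integration by parts gives \eqref{KW}.
\end{proof}

\noindent\textbf{Proof of necessity in part (3) of Theorem \ref{main}.} The field $X=\sin\theta\,\partial_\theta$ is conformal, and the hypothesis on $K''$ excludes constant $K$. If $K$ is monotone, then $XK$ has one sign and does not vanish identically. By \eqref{KW} there is no solution. \hfill$\Box$

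\section{Existence result for integrable curvatures}

We first choose the conformal frame. For $f\in L^1_+$ let
\[
W_f(z)=\int P(z,\cdot)^{-s}f=(1-|z|^2)^{-s}\int|z-\eta|^{2s}f(\eta)\,d\sigma(\eta),\qquad z\in B.
\]
By \eqref{mobius} and direct differentiation,
\begin{equation}\label{W}
W_f\circ\varphi=W_{f^\varphi},\qquad \nabla W_f(0)=-2s\int\xi f .
\end{equation}

\begin{lemma}\label{center}
The function $W_f$ has exactly one critical point $z[f]$, which is its minimum. It is the only $z\in B$ with $\int\xi f^{\varphi_z}=0$. It depends continuously on $f\in L^1_+$ and satisfies $z[f]=\varphi(z[f^\varphi])$. Moreover,
\begin{equation}\label{angle}
z[f]\cdot\int\xi f>0\qquad\text{if }\int\xi f\ne0.
\end{equation}
\end{lemma}

\begin{proof}
The function $z\mapsto\int|z-\eta|^{2s}f\,d\sigma$ is continuous and positive on $\overline B$. So $W_f\to\infty$ at $\partial B$, locally uniformly in $f\in L_+^1$, and a minimum exists. For $a\in\Sn$ and $\tau\in\R$,
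\[
P\big(a\tanh\tfrac\tau2,\eta\big)^{-1}=\tfrac12(1-a\cdot\eta)e^\tau+\tfrac12(1+a\cdot\eta)e^{-\tau},
\]
which is strictly log-convex in $\tau$ unless $\eta=\pm a$. Hence $\tau\mapsto W_f(a\tanh\frac\tau2)$ is strictly convex. Thus, if $0$ is a critical point, it is the strict global minimum. By \eqref{W} the same holds for any critical point. This gives uniqueness, the characterization and the transformation rule. Continuity follows from uniqueness and the locally uniform growth at $\partial B$.

If $\int\xi f\neq0$, then $W_f(z[f])<W_f(0)$. Convexity along the diameter through $z[f]$ gives $\nabla W_f(0)\cdot z[f]<0$, which is \eqref{angle}.
\end{proof}

The \emph{center} of a solution $u$ to \eqref{eq} is the point $z[Ku^{-p}]$. Note that $z[U_z^{-p}]=z$. We balance the density $Ku^{-p}$, rather than the volume density $u^{-n/s}$, because this leads to the following form of \eqref{trap}.

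\begin{lemma}\label{harnack}
There is $A=A(n,\alpha)>1$ such that, if $k\in L^1_+$ with $\int k=1$, and $v$ is a positive continuous function with
\begin{equation}\label{normal}
v=I(kv^{-p}),\qquad \int\xi\,kv^{-p}=0,
\end{equation}
then $1/A\le v\le A$.
\end{lemma}

\begin{proof}
Put $f=kv^{-p}$ and $M=\int f$. For every $\xi\in\Sn$ we have
\[
\int|\xi-\eta|^2f(\eta)\,d\sigma(\eta)=2M.
\]
Since $|\xi-\eta|^2\le4$, the set $\{\eta:|\xi-\eta|\ge1\}$ carries at least one third of the mass of $f$. Hence
\[
\tfrac13c_\alpha M\le v(\xi)\le4^sc_\alpha M .
\]
Inserting this in $M=\int kv^{-p}$, we get $(4^sc_\alpha)^{-p}\le M^{p+1}\le(c_\alpha/3)^{-p}$.
\end{proof}

We also need an estimate near the constant solution. The parameter $\tau$ in it will be used in the computation of the degree.

\begin{lemma}\label{local}
There are $\delta\in(0,\frac12)$ and $C>0$, depending only on $n$ and $\alpha$, with the following property. Let $\tau\in[0,1]$, $k\in L^1(\Sn)$ and $v\in C(\Sn)$ satisfy
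\[
\|v-1\|_\infty\le\delta,\qquad v=\tau I(kv^{-p})+1-\tau,\qquad\int\xi\,kv^{-p}=0 .
\]
Then
\[
\|v-1\|_\infty\le C\|k-1\|_1,\qquad\Big|\int\xi k\Big|\le C\|k-1\|_1^2 .
\]
\end{lemma}

\begin{proof}
By the Funk--Hecke formula, $I$ acts on spherical harmonics of degree $l$ as multiplication by
\[
\lambda_l=\prod_{j=0}^{l-1}\frac{j-s}{j+n+s}.
\]
Thus $\lambda_0=1$, $\lambda_1=-1/p$, and $|\lambda_l|<1/p$ for $l\ge2$. The operator $I$ is compact on
\[
E_0=\Big\{w\in C(\Sn):\int\xi w=0\Big\},
\]
and $1+\tau p\lambda_l>0$ for $l\ne1$. By the Fredholm alternative $\Id+\tau pI$ is invertible on $E_0$. By continuity its inverse is bounded uniformly for $\tau\in[0,1]$.

Let $w=v-1$ and $\varepsilon=\|k-1\|_1$. Then $\int\xi w=\tau\lambda_1\int\xi kv^{-p}=0$, so $w\in E_0$. Write
\begin{equation}\label{expand}
kv^{-p}=k-pw+R,\qquad R=(v^{-p}-1+pw)+(k-1)(v^{-p}-1).
\end{equation}
Since $|w|\le\frac12$, we have $\|R\|_1\le C(\|w\|_\infty^2+\varepsilon\|w\|_\infty)$. The equation becomes
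\[
w+\tau pIw=\tau I(k-1+R).
\]
The kernel of $I$ is bounded, so $\|w\|_\infty\le C(\varepsilon+\|w\|_\infty^2)$. For small $\delta$ this gives $\|w\|_\infty\le C\varepsilon$, and then $\|R\|_1\le C\varepsilon^2$. Finally, multiplying \eqref{expand} by $\xi$ and integrating, we find $\int\xi k=-\int\xi R$.
\end{proof}

\noindent\textbf{Proof of part (1) of Theorem \ref{general}.} Let $z$ be the center of $u$, and set
\[
k=\frac{K\circ\varphi_z}{\Phi(z)},\qquad v=\Phi(z)^{-\frac1{p+1}}u_{\varphi_z},\qquad
\varepsilon=\|k-1\|_1=\frac{\omega(z)}{\Phi(z)} .
\]
By \eqref{cov} and Lemma \ref{center}, the pair $(k,v)$ satisfies the hypotheses of Lemma \ref{harnack}. This proves the first estimate in \eqref{est}. The two remaining estimates read
\begin{equation}\label{two}
\|v-1\|_\infty\le\Lambda\varepsilon,\qquad\Big|\int\xi k\Big|\le\Lambda\varepsilon^2 .
\end{equation}

Claim: there is $\varepsilon_0=\varepsilon_0(n,\alpha)>0$ such that every pair $(k,v)$ as in Lemma \ref{harnack} with $\|k-1\|_1\le\varepsilon_0$ satisfies $\|v-1\|_\infty\le\delta$.

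Assume this for the moment. If $\varepsilon\le\varepsilon_0$, then \eqref{two} follows from Lemma \ref{local} with $\tau=1$. If $\varepsilon>\varepsilon_0$, then $\|v-1\|_\infty\le A\le A\varepsilon/\varepsilon_0$ and $|\int\xi k|\le\varepsilon\le\varepsilon^2/\varepsilon_0$.

It remains to prove the claim. If it fails, there are such pairs $(k_j,v_j)$ with $k_j\to1$ in $L^1$ and $\|v_j-1\|_\infty>\delta$. By Lemma \ref{harnack}, $1/A\le v_j\le A$. The kernel is uniformly continuous, so the $v_j$ are equicontinuous by \eqref{normal}. A subsequence converges uniformly to a positive function $v$ with $v=I(v^{-p})$ and $\int\xi v^{-p}=0$. By Section 2, $v=U_y$ for some $y\in B$, and $y=z[v^{-p}]=0$. So $v=1$, a contradiction. \hfill$\Box$

\begin{remark}
For $\alpha=n+2$ the kernel is a multiple of $1-\xi\cdot\eta$, and \eqref{normal} holds if and only if $v=1$ and $\int\xi k=0$. The solutions to \eqref{eq} are then exactly the functions $\Phi(z)^{1/(p+1)}U_z$ with $\nabla\Phi(z)=0$.
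\end{remark}

We turn to the degree. Let $K$, $\Gamma$, $V$ and $D$ be as in Theorem \ref{general}, without any assumption on $\partial D$ for now. Let $E$ be the space of $\Gamma$-invariant continuous functions. If $f$ is invariant, then so is $W_f$, and thus $z[f]\in V$. For $z\in V\cap B$ we have $U_z\in E$ and $G(z)\in V$, and $\varphi_z$ commutes with $\Gamma$ and preserves $V\cap B$. For $0\le t\le1$ and positive $u\in E$ put
\[
K_t=tK+1-t,\qquad\zeta_t(u)=z[K_tu^{-p}],\qquad
\Omega_t=\{u\in E\cap\mathcal{O}_N:\ \zeta_t(u)\in D\}.
\]
The quantities associated with $K_t$ are
\begin{equation}\label{Kt}
\Phi_t=t\Phi+1-t\ge t\Phi,\qquad G_t=tG,\qquad\omega_t=t\omega .
\end{equation}
So \eqref{loc}, applied to $K_t$, shows that
\begin{equation}\label{loct}
\Phi|G|\le\Lambda\omega^2\quad\text{at the center of every solution for }K_t,\quad 0<t\le1 .
\end{equation}

\begin{proposition}\label{deg}
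Suppose that $G\ne0$ on $\partial D$, and that no solution for $K_t$, $0<t\le1$, has its center on $\partial D$. Then for all large $N$,
\[
\deg(\Id-T_K,\Omega_1,0)=\deg(-G|_V,D,0),
\]
where the first degree is taken in $E$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $K$ and $D$.

\noindent\textbf{Step 1.} We deform $K$ to a function close to $1$.

On $\overline D$ the functions $\Phi_t$ lie between two positive constants independent of $t$. By \eqref{est}, for large $N$ the set $\mathcal{O}_N$ contains all solutions for $K_t$ with center in $\overline D$. We also take $N$ so large that $\mathcal{O}_N$ contains every continuous $u$ with $|u/U_z-1|\le\delta$ for some $z\in\overline D$.

The map $(t,u)\mapsto T_{K_t}u$ is continuous and compact on $[0,1]\times\overline{\mathcal{O}_N}$. By Lemma \ref{center}, the set $\{(t,u):u\in\Omega_t\}$ is open in $[0,1]\times E$. For $t>0$ its boundary contains no solution. By homotopy invariance, $\deg(\Id-T_{K_t},\Omega_t,0)$ is independent of $t\in(0,1]$.

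\noindent\textbf{Step 2.} For small $t>0$ we deform $T_{K_t}$ to a map with values in $\{U_z\}$.

Consider the open subset
\[
\mathcal{U}=\big\{u\in E:\ u>0,\ \zeta_t(u)\in D,\ \|u/U_{\zeta_t(u)}-1\|_\infty<\delta\big\}
\]
of $\Omega_t$. By \eqref{est} and \eqref{Kt}, a solution for $K_t$ with center $z\in D$ satisfies $\|u/U_z-1\|_\infty\le Ct$. So for small $t$ we may replace $\Omega_t$ by $\mathcal{U}$. Define the compact homotopy
\[
H_\tau(u)=\tau T_{K_t}u+(1-\tau)U_{\zeta_t(u)},\qquad u\in\overline{\mathcal{U}},\quad 0\le\tau\le1 .
\]
Suppose that $u=H_\tau(u)$, and let $z=\zeta_t(u)\in\overline D$. By \eqref{cov} and Lemma \ref{center}, the functions $v=u_{\varphi_z}$ and $k=K_t\circ\varphi_z$ satisfy the hypotheses of Lemma \ref{local}. Since $\|k-1\|_1\le t(\Phi(z)+1)\le Ct$, we obtain
\[
\|u/U_z-1\|_\infty\le Ct,\qquad t|G(z)|\le Ct^2 .
\]
As $|G|$ has a positive lower bound on $\partial D$, it follows for small $t$ that $u\in\mathcal{U}$. Fixing such a $t$, we have
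\[
\deg(\Id-T_K,\Omega_1,0)=\deg(\Id-H_0,\mathcal{U},0).
\]

\noindent\textbf{Step 3.} We compute the last degree.

If $V=D=\{0\}$, then $H_0\equiv1\in\mathcal{U}$ and the degree is $1$. In general $H_0=J\circ\zeta_t$, where $J(z)=U_z$. By \eqref{cov} and Lemma \ref{center}, the composition in the other order is
\[
F(z):=\zeta_t(U_z)=\varphi_z(y(z)),\qquad y(z)=z[K_t\circ\varphi_z]\in V .
\]
Thus $F(z)=z$ if and only if $G(z)=0$. The fixed points of $F$ in $D$ therefore form a compact subset of $D\cap J^{-1}(\mathcal{U})$. The commutativity and excision properties of the fixed point index \cite{GD} give
\[
\deg(\Id-H_0,\mathcal{U},0)=\deg(\Id-F,D,0).
\]
On $\partial D$ we have $y\cdot G>0$ by \eqref{angle}. In particular $y\ne0$ there, and the fields
\[
\tau^{-1}\big(z-\varphi_z(\tau y(z))\big),\qquad 0<\tau\le1,
\]
do not vanish on $\partial D$. As $\tau\to0$ they converge uniformly to $-(1-|z|^2)y(z)$. The segment from this field to $-G$ avoids $0$ on $\partial D$, again because $y\cdot G>0$. Hence $\deg(\Id-F,D,0)=\deg(-G|_V,D,0)$.
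\end{proof}

\noindent\textbf{Proof of part (2) of Theorem \ref{general}.} If $\Phi|G|>\Lambda\omega^2$ on $\partial D$, then both hypotheses of Proposition \ref{deg} hold, by \eqref{loct}. The conclusion follows from \eqref{grad}. \hfill$\Box$

\section{Existence result for smooth curvatures}

Throughout this section $K\in C^2(\Sn)$. For $z$ near $\partial B$ we write
\[
z=ra,\quad a\in\Sn,\qquad\mu=\frac{1-r}{1+r},\qquad
\rho=\begin{cases}\mu^2\log(1/\mu),&n=2,\\ \mu^2,&n\ge3,\end{cases}
\]
and we denote by $G^\top(z)$ the component of $G(z)$ orthogonal to $a$. Expansions of the following kind go back to \cite{CY2,CGY}.

\begin{lemma}\label{asym}
Let $n\ge2$. There are $b_1,b_2>0$, depending only on $n$, such that as $\mu\to0$, uniformly in $a$,
\begin{align}
G^\top(z)&=b_1\mu\nabla K(a)+O(\rho),\label{tan}\\
G(z)\cdot a&=-b_2\rho\,\Delta K(a)+o(\rho),\label{nor}\\
\omega(z)&\le C(\mu|\nabla K(a)|+\rho).\label{osc}
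\end{align}
The constants in \eqref{tan} and \eqref{osc} depend only on $n$ and a bound for $\|K\|_{C^2}$. Also $|G(z)\cdot a|\le C(n)\|K\|_{C^2}\,\rho$.
\end{lemma}

\begin{proof}
We use the stereographic coordinates
\[
\xi=\Pi(x)=\frac{2x+(1-|x|^2)a}{1+|x|^2},\qquad x\in a^\perp .
\]
In them $d\sigma=c_n(1+|x|^2)^{-n}dx$ and $\varphi_z(\Pi(x))=\Pi(\mu x)$. Write
\[
K(\Pi(x))=K(a)+2\nabla K(a)\cdot x+R(x).
\]
Then $|R(x)|\le C\|K\|_{C^2}\min(|x|^2,|x|)$, and $R(x)=2\nabla^2K(a)(x,x)+o(|x|^2)$ as $x\to0$, uniformly in $a$. Since $n\ge2$,
\[
\int|x|\,d\sigma<\infty,\qquad\int|R(\mu x)|\,d\sigma\le C\|K\|_{C^2}\,\rho .
\]
This gives \eqref{tan} with $b_1=\frac4n\int|x|^2(1+|x|^2)^{-1}d\sigma$. It also gives \eqref{osc}, because $\omega(z)\le2\int|K\circ\varphi_z-K(a)|$. By symmetry,
\[
G(z)\cdot a=\int\frac{1-|x|^2}{1+|x|^2}\,R(\mu x)\,d\sigma,
\]
and the last assertion follows.

For $n\ge3$, dominated convergence yields \eqref{nor} with
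\[
b_2=\frac2n\int\frac{|x|^2-1}{|x|^2+1}\,|x|^2\,d\sigma
=\frac1n\int\frac{|x|^2-1}{|x|^2+1}\,(|x|^2-|x|^{-2})\,d\sigma>0 .
\]
Here we used the invariance of $d\sigma$ under $x\mapsto x/|x|^2$.

For $n=2$, given $\varepsilon>0$, choose $\kappa>0$ so that $|R(x)-2\nabla^2K(a)(x,x)|\le\varepsilon|x|^2$ for $|x|\le\kappa$. The region $|x|>\kappa/\mu$ contributes $O(\mu^2/\kappa)$. Up to an error of at most $C\varepsilon\rho$, the rest contributes
\[
c_2\mu^2\Delta K(a)\int_{|x|\le\kappa/\mu}\frac{|x|^2(1-|x|^2)}{(1+|x|^2)^3}\,dx
=-2\pi c_2\,\rho\,\Delta K(a)+O_\kappa(\mu^2).
\]
This proves \eqref{nor} with $b_2=2\pi c_2$.
\end{proof}

\begin{lemma}\label{brouwer}
Let $n\ge1$, and suppose that $|\nabla K|+|\cD K|>0$ on $\Sn$. Then $G\ne0$ near $\partial B$, and $\omega^2/|G|\to0$ uniformly as $|z|\to1$.

Suppose in addition that $K$ is $\Gamma$-invariant, that $S=\Sn\cap V$ has dimension $d\ge1$, and that $K|_S$ is a Morse function, with indices $i_S$. Then for $r$ close to $1$,
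\begin{equation}\label{count}
\deg(-G|_V,V\cap B_r,0)=1-\sum_{a\in S,\ \nabla K(a)=0,\ \cD K(a)<0}(-1)^{d-i_S(a)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y(a)=\cD K(a)\,a-\nabla K(a)$. Along with the first assertion we show that, for $r$ near $1$, the map $a\mapsto-G(ra)$ is homotopic to $Y$ through nonvanishing maps.

If $n=1$, then $\Phi$ is the usual harmonic extension of $K$. It belongs to $C^1(\overline B)$, and $-\nabla\Phi=Y\ne0$ on $\partial B$. By \eqref{grad}, this gives the homotopy and the bound $|G|\ge c\mu$. Since $K$ is Lipschitz, $\omega\le2\int|K-K(a)|P(z,\cdot)\le C\mu\log(1/\mu)$. So $\omega^2/|G|\to0$.

Let $n\ge2$, and fix a large constant $L$. If $\mu|\nabla K(a)|\ge L\rho$, then $|G|\ge\frac12b_1\mu|\nabla K(a)|$ by \eqref{tan}. Otherwise $|\nabla K(a)|\le L\rho/\mu$, which tends to $0$. Then $|\Delta K(a)|\ge c$, and $|G|\ge c\rho$ by \eqref{nor}. In both cases, for small $\mu$,
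\begin{equation}\label{lower}
|G(z)|\ge c(\mu|\nabla K(a)|+\rho).
\end{equation}
With \eqref{osc} this gives $\omega^2/|G|\le C\mu$. Every convex combination of $G$ and $b_1\mu\nabla K(a)-b_2\rho\Delta K(a)a$ also satisfies \eqref{tan} and \eqref{nor}, hence \eqref{lower}. Deforming the positive numbers $b_1\mu$ and $b_2\rho$ to $1$ completes the homotopy.

For $a\in S$ we have $\nabla K(a)\in V$. So these homotopies map $S$ into $V\setminus\{0\}$, and the critical points of $K|_S$ are critical points of $K$. Extend $Y$ to $V\cap\overline B$ by
\[
Y(ra)=r\big(g(r,a)a-\nabla K(a)\big),\qquad
g(r,a)=\begin{cases}1,&r\le\frac12,\\ 2-2r+(2r-1)\cD K(a),&r\ge\frac12.\end{cases}
\]
The origin is a zero of index $1$, since $Y$ points outward on small spheres. The other zeros lie on the rays to the critical points $a$ with $\cD K(a)<0$, one on each ray. At such a zero $g$ is strictly decreasing in $r$, and $-\nabla K|_S$ has index $(-1)^{d-i_S(a)}$. So the index of $Y$ there is $-(-1)^{d-i_S(a)}$. Summing the indices gives \eqref{count}.
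\end{proof}

Near a zero of $K$ the function $\Phi$ is small, and \eqref{loct} is no longer enough. There we combine \eqref{est} with the identity of Section 2.

\begin{lemma}\label{zero}
Let $n\ge2$ and $K\ge0$, and let $a_0$ be a nondegenerate local minimum of $K$. Then some neighborhood of $a_0$ in $\overline B$ contains no center of a solution for $K_t$, $0<t\le1$.
\end{lemma}

\begin{proof}
Let $X=-\nabla(\xi\cdot a_0)$, which is a conformal field. There are $c,\kappa>0$ with $XK\ge c|\xi-a_0|^2$ for $|\xi-a_0|<\kappa$. Let $u$ be a solution for $K_t$ whose center $z=ra$ satisfies $|z-a_0|<\kappa/2$. By \eqref{est}, a constant multiple of $u^{-n/s}$ lies between $\Lambda^{-n/s}P(z,\cdot)^n$ and $\Lambda^{n/s}P(z,\cdot)^n$. Since $XK_t=tXK$, identity \eqref{KW} gives
\[
\int|\xi-a_0|^2P(z,\xi)^n\,d\sigma\le C\int_{|\xi-a_0|\ge\kappa}P(z,\xi)^n\,d\sigma\le C\mu^n,
\]
with $C$ independent of $t$ and $u$. The vector $\int\xi P(z,\xi)^nd\sigma$ is a nonnegative multiple of $a$. So the left side is at least
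\[
\int|\xi-a|^2P(z,\xi)^n\,d\sigma=\int\frac{4\mu^2|x|^2}{1+\mu^2|x|^2}\,d\sigma\ge c\rho,
\]
in the coordinates of Lemma \ref{asym}. Since $\mu^n=o(\rho)$, the number $\mu$ is bounded away from $0$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{main}.}

\emph{Part (1).} The function $\Phi$ extends continuously to $\overline B$ with boundary values $K$. If $K>0$, Lemma \ref{brouwer} gives $r<1$ such that $\Phi|G|>\Lambda\omega^2$ for $|z|\ge r$. By \eqref{loct}, all solutions for $K_t$, $0<t\le1$, have their centers in $B_r$.

If $n\ge2$ and $K\ge0$, the zeros of $K$ are finitely many nondegenerate minima. Lemma \ref{zero} excludes centers in a neighborhood of them. Outside this neighborhood $\Phi$ has a positive lower bound, and we reach the same conclusion.

By \eqref{est}, all solutions to \eqref{eq} now lie in one set $\mathcal{O}_N$. We apply Proposition \ref{deg} with trivial $\Gamma$ and $D=B_r$, where $r$ is close to $1$. Excision and \eqref{count} yield \eqref{degree}.

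\emph{Part (2).} Suppose first that $\Delta K\ne0$ at all critical points, and let $\widetilde K$ be close to $K$ in $C^2$. Estimates \eqref{tan} and \eqref{osc} hold for $\widetilde K$ with uniform constants. By linearity and the last assertion of Lemma \ref{asym},
\[
\widetilde G(z)\cdot a=-b_2\rho\,\Delta K(a)+o(\rho)+O(\rho\|\widetilde K-K\|_{C^2}),
\]
where the term $o(\rho)$ depends only on $K$. Moreover $|\Delta K(a)|\ge c$ wherever $|\nabla\widetilde K(a)|$ is small. So \eqref{lower} holds uniformly for $\widetilde K$ near $K$. The numbers $r$ and $N$ in part (1) can then be chosen uniformly too.

Conversely, suppose that $\mathcal{O}_N$ contains all solutions for all $\widetilde K$ in a small $C^2$ ball around $K$. Then $\deg(\Id-T_{\widetilde K},\mathcal{O}_N,0)$ is constant on this ball. Assume that the critical points with $\Delta K=0$ are $a_1,\dots,a_m$, with $m\ge1$. Take smooth cutoff functions $\chi_j$ equal to $1$ near $a_j$ and to $0$ near all other critical points, and put
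\[
\widetilde K=K+\varepsilon\sum_{j=1}^m\pm\chi_j(\xi)|\xi-a_j|^2 .
\]
For small $\varepsilon>0$ this is a Morse function with the same critical points and indices as $K$, and $\Delta\widetilde K(a_j)=\pm2n\varepsilon$. By \eqref{degree}, reversing one sign changes the degree by $\pm1$. This is a contradiction.

\emph{Part (3).} Necessity was proved in Section 2. Let the polar axis be the $\xi_{n+1}$ axis, and let $\Gamma=O(n-1)$ act on the first $n-1$ coordinates. Then $V$ is a plane, $S$ is a great circle through the poles, and $K|_S$ is a Morse function. At a critical point, $\Delta K=K''$ away from the poles and $\Delta K=nK''$ at the poles. So Lemma \ref{brouwer} applies, and the sum in \eqref{count} is the number $m$ of local maxima of $K|_S$. By part (2) of Theorem \ref{general}, the $\Gamma$-invariant solutions with center in $V\cap B_r$ have degree $1-m$ when $r$ is close to $1$.

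If $m=1$, then $K|_S$ has exactly two critical points. These must be the poles, so $K$ is monotone in $\theta$. Hence, if $K$ is not monotone, the degree is nonzero and \eqref{eq} has a solution. \hfill$\Box$

\end{document}
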